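\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newenvironment{cproof}
{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\diamond$}}
{\end{proof}}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\AT}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HS}{\mathsf{HS}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
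\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Full dualizability in residually small modular varieties]
{Dualizable algebras in residually small modular varieties are fully dualizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a dualizable finite algebra from a residually small
congruence-modular variety admits a strong, and hence full, duality of finite
type. We characterize these algebras by a decidable condition, and refute the
characterization conjectured by Kearnes and Szendrei. Residual smallness cannot
be omitted: we give a $12$-element nilpotent Mal'cev algebra that is dualizable
but not fully dualizable. In addition, we prove that partial operations of arity
$(\log_2|A|)^2+2$ suffice for a strong duality on an Abelian algebra $\bA$, and
that this bound is asymptotically optimal.
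\end{abstract}

\maketitle

\section{Introduction}

A natural duality describes the algebras in the quasivariety generated by a
finite algebra $\bA$ as algebras of continuous, structure-preserving maps into
a second structure on the set $A$, called an alter ego. The duality is full if
the structured spaces can likewise be recovered from their algebras, so that
the two categories are dually equivalent. Full dualities are usually obtained
by proving the more restrictive property of being strong.

Hyndman and Willard \cite{HW} found a unary algebra that is dualizable but not
fully dualizable. This cannot happen in congruence-distributive varieties, where
dualizability and strong dualizability both amount to the existence of a
near-unanimity term \cite{DHM,CD}. In congruence-modular varieties less is known.
Strong dualities exist for groups with cyclic Sylow subgroups, by Quackenbush
and Szab\'o \cite{QS2}, and for Abelian algebras, by Bentz, Gillibert, and
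Sequeira \cite{BGS}.

Ordinary dualizability is better understood. Moore \cite{Moo} proved that in a
congruence-modular variety it forces a cube term. Kearnes and Szendrei \cite{KS}
proved that a cube term and their \emph{split centralizer condition} are
together sufficient (see also \cite{KMS}). This covers Abelian algebras, treated
independently by Gillibert \cite{Gil}, and groups with Abelian Sylow subgroups,
first treated by Nickodemus \cite{Nic}. Their condition implies residual
smallness, and they conjectured that it is necessary in residually small varieties.

In this article we settle both dualizability and full dualizability for
residually small congruence-modular varieties. Given a congruence $\nu$ of an
algebra $\bB$, let $\bL(\bB,\nu)$ be the subalgebra of $\bB\times\bB/[\nu,\nu]$
with underlying set
\[
L(\bB,\nu)=\setm{(x,\,y/[\nu,\nu])}{(x,y)\in\nu}\,.
\]

\begin{theorem}\label{T:main}
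Let $\bA$ be a finite algebra generating a residually small congruence-modular
variety. The following statements are equivalent.
\begin{enumerate}
\item $\bA$ is dualizable.
\item $\bA$ is fully dualizable.
\item $\bA$ is strongly dualized by an alter ego of finite type.
\item $\bA$ has a cube term and satisfies the condition
\begin{equation}\tag{L}\label{E:L}
\bL(\bB,\nu)\in\mathsf{ISP}(\bA)\quad
\text{for all $\bB\le\bA$ and all congruences $\nu$ of $\bB$.}
\end{equation}
\end{enumerate}
\end{theorem}

An Abelian algebra in a congruence-modular variety has a Mal'cev term,
generates a residually small variety, and satisfies \eqref{E:L} because
$\bL(\bB,\nu)$ embeds in $\bA^2$. So Theorem~\ref{T:main} contains the main
theorem of \cite{BGS}. It also makes all the algebras of \cite{KS} strongly
dualizable, among them every dualizable finite group. The split centralizer
condition turns out to be strictly stronger than \eqref{E:L}, so the conjecture
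of Kearnes and Szendrei is false (Section~\ref{S:split}).

One would like to have the equivalence of (1) and (2) in all
congruence-modular varieties. For nilpotent algebras this is Problem~2 of
\cite{BGS}. It fails already in that case.

\begin{theorem}\label{T:nilpotent}
There is a nilpotent expansion of the group $\ZZ_2\times\ZZ_2\times\ZZ_3$ by one
unary operation that is dualizable but not fully dualizable.
\end{theorem}

Finally, we return to Abelian algebras. For $|A|=p^\alpha$, the arity bound
for a strong duality given in \cite{BGS} exceeds $p^{\alpha^4}$ when
$\alpha\ge2$, and Problem~3 there comes with the conjecture that a power of
$\log_2|A|$ is enough. We confirm this, and determine the exponent and the
leading constant.

\begin{theorem}\label{T:arity}
\leavevmode
\begin{enumerate}
\item Let $\bA$ be a finite Abelian algebra in a congruence-modular variety,
whose underlying Abelian group is generated by $r\ge1$ elements. Then the
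algebraic partial operations of arity at most $r^2+2$ strongly dualize $\bA$.
\item For every prime $p$ and every odd $r\ge9$ there is a module $\bA$ with
underlying group $\ZZ_p^r$ such that each alter ego yielding a full duality on
$\bA$ has a partial or total operation of arity at least $(r-5)^2-1$.
\end{enumerate}
\end{theorem}

For a nontrivial algebra we may take $r\le\log_2|A|$ in (1). For the
$8$-element module examined in \cite{BGS}, the arity drops from $136$ to $11$.

The article is organized as follows. Section~\ref{S:basics} collects the
required facts on dualities and commutators. Section~\ref{S:necessary} shows
that \eqref{E:L} is necessary for dualizability. Section~\ref{S:factoring}
contains the central step, which factors small quotients through a bounded
number of homomorphisms taken from a prescribed closed set.
Section~\ref{S:dualities} derives Theorems~\ref{T:main} and~\ref{T:arity}(1).
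The three counterexamples are in Section~\ref{S:examples}, and
Section~\ref{S:problems} lists some remaining questions.

\section{Basic concepts}\label{S:basics}

Throughout, $\bA$ is a finite algebra generating a congruence-modular variety
$\Var\bA$, and $\cQ=\mathsf{ISP}(\bA)$. Algebras are nonempty. We write
$\HS(\bA)$ for the class of homomorphic images of subalgebras of $\bA$.

We follow \cite{CD} for duality theory. An \emph{algebraic partial operation}
of arity $n\ge0$ is a homomorphism from a subalgebra of $\bA^n$ to $\bA$. An
\emph{alter ego} $\AT$ is the discrete space $A$ with a family of algebraic
partial operations and of subuniverses of finite powers of $\bA$. It has
\emph{finite type} if the family is finite. We denote by $\AT_n$ the alter ego
consisting of all algebraic partial operations of arity at most $n$.

For $\bC\in\cQ$, the set $D(\bC)=\Hom(\bC,\bA)$ is a closed substructure of
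$\AT^C$. For a closed substructure $X$ of a nonzero power of $\AT$, the
continuous morphisms $X\to\AT$ form an algebra $E(X)\in\cQ$. The alter ego
\emph{yields a duality} if each member of each $E(D(\bC))$ is an
\emph{evaluation} $x\mapsto x(c)$ with $c\in C$. The duality is \emph{full} if
all the evaluation maps $X\to D(E(X))$ are isomorphisms too. It is
\emph{strong} if every such $X$ is closed under the algebraic partial operations
of arbitrary, possibly infinite, arity. Strong dualities are full
\cite[Theorem~3.2.4]{CD}. We will use two more standard results.

\begin{theorem}[Willard, Z\'adori; {\cite[Theorem~2.2.11]{CD}}]\label{T:compact}
An alter ego of finite type that yields a duality on the finite members of
$\cQ$ yields a duality on $\cQ$.
\end{theorem}

\begin{lemma}[Ghost element method; see {\cite[Section~3]{BM}}]\label{L:ghost}
Let $\bC\le\bA^{\NN}$, let $c_1,c_2,\dots$ be distinct elements of $C$, and let
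$N\in\NN$. Assume that each $h\in D(\bC)$ takes a single value $\varphi(h)$ on
all but at most $N$ of the $c_n$. If $(\varphi(\pi_i))_{i\in\NN}\notin C$, where
the $\pi_i$ are the projections, then $\bA$ is not dualizable.
\end{lemma}

For a set $Z$ of homomorphisms on $\bC$, put $\ker Z=\bigcap_{z\in Z}\ker z$,
with $\ker\emptyset=1$. A set $X\subseteq D(\bC)$ is \emph{separating} if
$\ker X=0$. It is \emph{$n$-saturated} if it contains every $h\in D(\bC)$ such
that $\ker Z\le\ker h$ for some $Z\subseteq X$ with $|Z|\le n$. This inequality
says that $h$ results from applying an algebraic partial operation to the
members of $Z$. Hence $X$ is $n$-saturated exactly when it is closed under the
operations of $\AT_n$.

A map $\varphi\colon X\to A$ is \emph{$n$-local} if it agrees with an
evaluation on each subset of $X$ with at most $n$ elements. Morphisms
$D(\bC)\to\AT_n$ are $n$-local, since they preserve the domains of the partial
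operations.

The following facts on $\Var\bA$ are from \cite[Chapters~2, 4, 5, and~10]{FM}.
The commutator is symmetric, distributes over joins, and satisfies
$[\alpha,\beta]\le\alpha\wedge\beta$. A homomorphism that maps $\alpha$ into
$\beta$ maps $[\alpha,\alpha]$ into $[\beta,\beta]$. If $f$ is a surjective
homomorphism, then
\begin{equation}\label{E:hom}
f^{-1}([\alpha,\beta])=[f^{-1}(\alpha),f^{-1}(\beta)]\vee\ker f\,.
\end{equation}
There is an idempotent term $d$, the difference term, with the following
property. If $[\lambda,\lambda]=0$, then each $\lambda$-class is an Abelian group,
with any chosen element as zero, on which $d(x,y,z)=x-y+z$; moreover $d$ is a
homomorphism on the algebra of triples of $\lambda$-related elements.
The \emph{Shifting Lemma} states that if $\alpha\wedge\beta\le\eta$,
$(p,q),(p',q')\in\alpha$, $(p,p'),(q,q')\in\beta$, and $(p,q)\in\eta$, then
$(p',q')\in\eta$. If $\Var\bA$ is residually small, then all its members satisfy
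\begin{equation}\label{E:C1}
\alpha\le[\beta,\beta]\ \Longrightarrow\ \alpha=[\alpha,\beta]\,.
\end{equation}
Conversely, $\Var\bA$ is residually small if the subalgebras of $\bA$
satisfy~\eqref{E:C1}.

By \cite[Theorem~3.5]{KS12}, having a cube term is equivalent to having, for
some $k\ge2$, a \emph{$k$-parallelogram term}. This is a $(k+3)$-ary term $P$
satisfying
\begin{equation}\label{E:par}
P(x,x,y,\ z,y,\dots,y)=y\,,\qquad P(y,x,x,\ y,\dots,y,z,y,\dots,y)=y\,,
\end{equation}
where in the second identity $z$ may occupy any one of the last $k-1$ places.
A Mal'cev term gives such a term with $k=2$.

We denote by $\bB(\nu)$ the subalgebra of $\bB^2$ with underlying set $\nu$.

\begin{lemma}\label{L:linear}
Let $\nu$ be a congruence of $\bB\in\Var\bA$, and let $\lambda$ be the kernel of
the first projection of $\bB(\nu)$. The natural surjection
$\bB(\nu)\to\bL(\bB,\nu)$ has kernel $[\lambda,\lambda]$. In particular, the first
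projection of $\bL(\bB,\nu)$ has an Abelian kernel.
\end{lemma}

\begin{proof}
Let $f\colon\bB(\nu)\to\bB$ be the second projection and set $\pi=\ker f$. Then
$\lambda\wedge\pi=0$ and $\lambda\vee\pi=f^{-1}(\nu)$. By \eqref{E:hom} we have
$f^{-1}([\nu,\nu])=[\lambda,\lambda]\vee\pi$. The kernel in question is therefore
$\lambda\wedge([\lambda,\lambda]\vee\pi)$, which equals $[\lambda,\lambda]$ by
modularity.
\end{proof}

\section{A necessary condition for dualizability}\label{S:necessary}

The result of this section does not need residual smallness. As in the parity
arguments of \cite{BM}, the ghost element is excluded by a sum taken over all
coordinates.

\begin{theorem}\label{T:necessary}
If $\bA$ is dualizable, then $\bA$ satisfies \eqref{E:L}.
\end{theorem}

\begin{proof}
Assume that $\bL=\bL(\bB,\nu)\notin\cQ$, where $\bB\le\bA$. Write $\bar x$ for
$x/[\nu,\nu]$. Some two distinct elements of $\bL$ are identified by every
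homomorphism $\bL\to\bA$. As the first projection is such a homomorphism, they
have the form $(a,\bar b_1)$ and $(a,\bar b_2)$. Set $b=d(b_1,b_2,a)$. Then
$(a,b)\in\nu$ and $\bar b\ne\bar a$, and every homomorphism $\bL\to\bA$ identifies
$(a,\bar b)$ with $(a,\bar a)$.

Let $\bP\le\bB^{\NN}$ consist of the sequences $x$ that are eventually constant,
with final value $x_\infty$, and have all their entries in one $\nu$-class. The
congruence $\nu/[\nu,\nu]$ is Abelian, so
\[
\sigma(x)=\bar x_\infty+\sum_{i\in\NN}(\bar x_i-\bar x_\infty)
\]
defines a homomorphism $\bP\to\bB/[\nu,\nu]$; on any finite set of sequences it
is an iterate of $d$. Let $\bC$ be the subalgebra
$\setm{x\in P}{\sigma(x)=\bar x_\infty}$.

Set $m=|B|!$. For an $m$-element set $J\subseteq\NN$, let $\iota_J(x,y)$ be the
sequence with value $y$ on $J$ and $x$ elsewhere. By the choice of $m$, this
gives a homomorphism $\iota_J\colon\bB(\nu)\to\bC$. Put $c_J=\iota_J(a,b)$, and
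let $\gamma_J$ be the congruence of $\bC$ relating the sequences that agree
outside $J$.

Fix $h\in D(\bC)$ and set $\eta=\ker h$. Call $J$ \emph{bad} if
$h(c_J)\ne h(a,a,\dots)$. Assume that $J$ and $J'$ are disjoint and
$\gamma_J\vee\eta=\gamma_{J'}\vee\eta$. Since $\gamma_J\wedge\gamma_{J'}=0$, we get
\[
[\gamma_J,\gamma_J]\le[\gamma_J,\gamma_{J'}]\vee[\gamma_J,\eta]\le\eta\,.
\]
The map $\iota_J$ sends the kernel of the first projection into $\gamma_J$. By
Lemma~\ref{L:linear}, $h\circ\iota_J$ factors through $\bL$, so $J$ is not bad.
Hence a family of pairwise disjoint bad sets has at most $s$ members, where $s$
is the number of equivalence relations on $A$. The union $F$ of a maximal such
family meets every bad set, and $|F|\le sm$.

Let $K$ and $K'$ be $(m-1)$-element sets disjoint from $F\cup\set0$, and pick
$l\notin F\cup K\cup K'\cup\set0$. Neither $\set l\cup K$ nor $\set l\cup K'$ is
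bad, so $(c_{\set l\cup K},c_{\set l\cup K'})\in\eta$. Apply the Shifting Lemma,
taking for $\alpha$ agreement on $\set{0,l}$ and for $\beta$ agreement outside
$\set{0,l}$. We obtain $(c_{\set0\cup K},c_{\set0\cup K'})\in\eta$.

Now choose pairwise disjoint $(m-1)$-element subsets $K_1,K_2,\dots$ of
$\NN\setminus\set0$. We have shown that each $h\in D(\bC)$ is constant on all but
at most $sm$ of the elements $c_{\set0\cup K_n}$. The corresponding ghost element
is $g=(b,a,a,\dots)$, and $g\notin C$ because $\sigma(g)=\bar b\ne\bar a$. By
Lemma~\ref{L:ghost}, $\bA$ is not dualizable.
\end{proof}

\section{Factoring through boundedly many homomorphisms}\label{S:factoring}

Our dualities will all be derived from the following property.

\begin{definition}
An algebra $\bC\in\cQ$ is \emph{$n$-bounded} if for every nonempty, closed,
separating, $n$-saturated set $X\subseteq D(\bC)$, and every congruence $\eta$
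with $\bC/\eta\in\HS(\bA)$, there is $Z\subseteq X$ with $|Z|<n$ and
$\ker Z\le\eta$.
\end{definition}

An $n$-bounded algebra is clearly $n'$-bounded for all $n'\ge n$. We first work
inside one class of an Abelian congruence. Groups of homomorphisms were used
for a similar purpose in \cite{Gil,BGS}. Here we factor characters instead of
homomorphisms, which avoids having to extend partial maps.

\begin{lemma}\label{L:characters}
Let $\bC,\bL\in\Var\bA$ with $\bL$ finite, and let $\lambda$ be an Abelian
congruence of $\bL$. Let $Y\subseteq\Hom(\bC,\bL)$ be topologically closed and
closed under $d$, with all its members equal modulo $\lambda$, and let $y_0\in Y$.
Let $\eta\le\nu$ be congruences of $\bC$ of finite index such that
\[
[\nu,\nu]\le\eta\,,\qquad\ker Y\le\eta\,,\qquad\ker y_0\le\nu\,.
\]
Let $K$ be the class of an element $o\in C$ modulo $\ker y_0$. Assume that the
$\lambda$-class $M$ of $y_0(o)$ and the $\nu/\eta$-class $H$ of $o/\eta$ are
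generated, as groups, by $r$ and $s$ elements respectively. Then there is
$Z\subseteq Y$ with $|Z|\le rs$ and $K^2\cap\ker Z\subseteq\eta$.
\end{lemma}

\begin{proof}
Take $y_0(o)$ and $o/\eta$ as the zeros of $M$ and $H$. The set $K$ is closed
under $d$. The map
\[
\Phi\colon K\to M^Y\,,\qquad c\mapsto\bigl(y(c)-y(o)\bigr)_{y\in Y}
\]
preserves $d$ and sends $o$ to $0$, so its image is a subgroup $G$ of $M^Y$. As
$\ker Y\le\eta$, there is a group homomorphism $\psi\colon G\to H$ with
$\psi(\Phi(c))=c/\eta$ for all $c\in K$.

For $y\in Y$ let $y^\circ\colon G\to M$ be the projection on the coordinate $y$.
The map $y\mapsto y^\circ$ is continuous and preserves $d$, and $y_0^\circ=0$.
Hence $Y^\circ=\setm{y^\circ}{y\in Y}$ is a compact subgroup of $\Hom(G,M)$.

Let $\mu_1,\dots,\mu_r$ generate the character group of $M$. The characters
$\sum_j\mu_j\circ y_j^\circ$, with $y_1,\dots,y_r\in Y$, form the image of
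$(Y^\circ)^r$ under a continuous homomorphism. So they form a closed subgroup
of the character group of the discrete group $G$. This subgroup separates the
points of $G$, and by Pontryagin duality it contains every character of $G$.

Let $\chi_1,\dots,\chi_s$ generate the character group of $H$, and write
$\chi_i\circ\psi=\sum_j\mu_j\circ y_{ij}^\circ$. Two elements of $K$ on which all
the $y_{ij}$ agree have the same image in $H$. Thus we may take for $Z$ the set
of the $y_{ij}$.
\end{proof}

\begin{corollary}\label{C:abelian}
If $\bA$ is Abelian and its underlying group is generated by $r\ge1$ elements,
then every $\bC\in\cQ$ is $(r^2+2)$-bounded.
\end{corollary}

\begin{proof}
Let $X$ and $\eta$ be as in the definition. As $X$ is $3$-saturated, it is
closed under $d$. Apply Lemma~\ref{L:characters} with $\bL=\bA$, $Y=X$,
$\lambda=1$, $\nu=1$, and any $y_0$ and $o$. The group of $\bC/\eta$ is a quotient
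of a subgroup of $A$, so we may take $s=r$. The class of $o$ modulo
$\ker(Z\cup\set{y_0})$ is then contained in $o/\eta$. Congruences of $\bC$ are
group congruences, so $\ker(Z\cup\set{y_0})\le\eta$.
\end{proof}

The next lemma brings the general case within reach of
Lemma~\ref{L:characters}. Its finite part adapts the argument used in
\cite[Chapter~10]{FM} to bound subdirectly irreducible algebras.

\begin{lemma}\label{L:centralizer}
Assume that $\Var\bA$ is residually small. Let $\bC\in\cQ$, and let
$X\subseteq D(\bC)$ be closed and separating. Let $\eta\ne1$ be a meet-irreducible
congruence of finite index with upper cover $\eta^*$, and let $\nu$ be the largest
congruence with $[\nu,\eta^*]\le\eta$. Then $[\nu,\nu]\le\eta\le\nu$, and for each
$(a,b)\in C^2\setminus\eta$ there is $x\in X$ such that
\[
\ker x\le\nu\quad\text{and}\quad(a,b)\notin\ker x\vee[\nu,\nu]\,.
\]
\end{lemma}

\begin{proof}
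Clearly $\eta\le\nu$. If $[\nu,\nu]\not\le\eta$, then \eqref{E:C1} in $\bC/\eta$
gives $\eta^*/\eta=[\eta^*/\eta,\nu/\eta]=0$, which is absurd.

Assume first that $\bC$ is finite. Choose congruences $\delta_x\ge\ker x$, for
$x\in X$, whose meet is below $\eta$, and such that the family is maximal with
this property. Pick $x$ with $(a,b)\notin\delta_x$. Set $\delta=\delta_x$ and
$\rho=\bigwedge_{y\ne x}\delta_y$. Then $\delta\wedge\rho\le\eta$, whereas
$\delta'\wedge\rho\not\le\eta$ for each $\delta'>\delta$. Taking $\delta'=1$, we see
that $\eta^*\le\rho\vee\eta$. Hence
$[\delta,\eta^*]\le[\delta,\rho]\vee[\delta,\eta]\le\eta$, that is, $\delta\le\nu$.

Set $\tau=(\delta\vee[\nu,\nu])\wedge\rho$, so that $\tau\le\nu$. Applying
\eqref{E:C1} in $\bC/\delta$ gives $\tau\le[\tau,\nu]\vee\delta$. By modularity,
\[
\tau=[\tau,\nu]\vee(\tau\wedge\delta)\le[\nu,\nu]\vee(\rho\wedge\delta)\le\eta\,.
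\]
Maximality now forces $[\nu,\nu]\le\delta$, and so $x$ is as required.

In general, consider the directed family of finite subalgebras $\bB\le\bC$ that
contain $a$ and $b$ and meet every $\eta$-class. Their union is $\bC$, by local
finiteness. We denote restrictions to $\bB$ by a subscript. Since
$\bB/\eta_B\cong\bC/\eta$, the congruences $\eta_B$ and $\nu_B$ satisfy the
hypotheses of the lemma in $\bB$. By the finite case, the closed set
\[
X(B)=\setm{x\in X}{\ker x_B\le\nu_B\text{ and }(a,b)\notin\ker x_B\vee[\nu_B,\nu_B]}
\]
is nonempty. These sets decrease as $\bB$ grows, so by compactness they have a
common element $x$. Then $\ker x\le\nu$. Choose $\bB$ with $x(B)=x(C)$. By
\eqref{E:hom}, the congruences $\ker x_B\vee[\nu_B,\nu_B]$ and
$\ker x\vee[\nu,\nu]$ are the preimages, under $x_B$ and $x$, of the same
congruence $[x(\nu),x(\nu)]$ of $x(\bC)$. Therefore
$(a,b)\notin\ker x\vee[\nu,\nu]$.
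\end{proof}

In the following proof, the sorting of homomorphisms into types is borrowed from
\cite[Section~3]{KS}.

\begin{theorem}\label{T:bounded}
If $\Var\bA$ is residually small and $\bA$ satisfies \eqref{E:L}, then there is an
integer $n$ such that every $\bC\in\cQ$ is $n$-bounded.
\end{theorem}

\begin{proof}
We call a number \emph{bounded} if it has an upper bound depending only on
$\bA$. Let $X\subseteq D(\bC)$ be nonempty, closed, separating, and
$n$-saturated, and let $\bC/\eta\in\HS(\bA)$. We show that, once $n$ exceeds a
bounded number, $\ker Z\le\eta$ for some $Z\subseteq X$ of bounded size. As $\eta$
is a meet of fewer than $|A|$ meet-irreducible congruences other than $1$, we may
assume that $\eta$ is itself such a congruence. Take $\nu$ as in
Lemma~\ref{L:centralizer}, and set $W=\setm{x\in X}{\ker x\le\nu}$. By that lemma,
$W$ is nonempty.

The \emph{type} of $x\in W$ consists of the subalgebra $x(\bC)$ of $\bA$, its
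congruence $x(\nu)$, and the induced map $\bC/\nu\to x(\bC)/x(\nu)$. Since
$|C/\nu|\le|A|$, the number $t$ of types is bounded. Pick representatives
$x_1,\dots,x_t\in W$ of the types, and set
\[
\bS_i=x_i(\bC)\,,\qquad\nu_i=x_i(\nu)\,,\qquad\bL=\prod_{i=1}^t\bL(\bS_i,\nu_i)\,.
\]
The algebra $\bL$ has bounded size. By Lemma~\ref{L:linear}, the kernel $\lambda$
of the projection $q\colon\bL\to\prod_i\bS_i$ is Abelian. By \eqref{E:L}, there are
$e_1,\dots,e_p\in D(\bL)$ that separate the points of $\bL$, with $p\le|L|$.
Assume that $n\ge\max\set{3p,t+1}$, and consider the closed set
\[
Y=\setm{y\in\Hom(\bC,\bL)}{q\circ y=(x_1,\dots,x_t)\text{ and }e_j\circ y\in X\text{ for all }j}\,.
\]
Let $y,y',y''\in Y$. These maps are equal modulo $\lambda$, so $d(y,y',y'')$ is a
homomorphism, and its composite with $q$ is $(x_1,\dots,x_t)$. Its kernel contains
the common kernel of $3p$ members of $X$. By saturation, $d(y,y',y'')\in Y$.

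Let $y_0\colon\bC\to\bL$ have $i$-th component
$c\mapsto(x_i(c),x_i(c)/[\nu_i,\nu_i])$ for each $i$. If $x\in W$ has the type of
$x_i$, then $(x_i(c),x(c))\in\nu_i$ for all $c$. Hence we obtain a homomorphism
$y_x\colon\bC\to\bL$ from $y_0$ by changing the $i$-th component to
$c\mapsto(x_i(c),x(c)/[\nu_i,\nu_i])$. Both $y_0$ and $y_x$ factor through
$(x_1,\dots,x_t,x)$, so they belong to $Y$ by saturation. Moreover
$\ker y_0\le\nu$, and $\ker y_x\le\ker x\vee[\nu,\nu]$ by \eqref{E:hom}. It follows
from Lemma~\ref{L:centralizer} that $\ker Y\le\eta$.

We can now apply Lemma~\ref{L:characters}, with $r=|L|$ and $s=|A|$, to each of the
at most $|L|$ classes of $\ker y_0$. The resulting sets, together with $y_0$, form a
set $Z'\subseteq Y$ of bounded size with $\ker Z'\le\eta$. Take
$Z=\setm{e_j\circ z}{z\in Z',\ 1\le j\le p}$.
\end{proof}

\section{Constructing the dualities}\label{S:dualities}

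The equality $R^+=R$ in the next proof is an instance of the parallelogram
property of critical relations, due to Kearnes and Szendrei \cite{KS12}.

\begin{theorem}\label{T:duality}
Assume that $\bA$ has a $k$-parallelogram term, and let $n\ge k$.
\begin{enumerate}
\item If every finite $\bC\in\cQ$ is $n$-bounded, then $\AT_n$ yields a duality.
\item If every $\bC\in\cQ$ is $n$-bounded, then $\AT_n$ yields a strong duality.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{T:compact}, it suffices to consider a finite $\bC\in\cQ$ and a
morphism $\varphi\colon D(\bC)\to\AT_n$. We show by induction on $m$ that $\varphi$
is $m$-local. This holds for $m\le n$. Let $m>n$, let $x_1,\dots,x_m\in D(\bC)$,
and set $u=(\varphi(x_1),\dots,\varphi(x_m))$. Assume that $u$ is not in the image
of $(x_1,\dots,x_m)$. Let $R$ be maximal among the subuniverses of $\bA^m$ that
contain this image and omit $u$. By the induction hypothesis, for each $i$ there
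is $z_i\in R$ that differs from $u$ only in the $i$-th coordinate.

Write the elements of $A^m$ as pairs $(a,w)$ with $w\in A^{m-1}$; in particular
$u=(u_1,v)$. The set
\[
R^+=\setm{(a,w)}{(a,w'),(a',w'),(a',w)\in R\text{ for some }a',w'}
\]
is a subuniverse containing $R$. If $u\in R^+$, with witnesses $a'$ and $w'$, then
\eqref{E:par} gives
\[
u=P\bigl((a',v),(a',w'),(u_1,w'),z_1,\dots,z_k\bigr)\in R\,,
\]
a contradiction. Hence $R^+=R$, by maximality.

Set $x'=(x_2,\dots,x_m)$, $\eta=\ker x_1\vee\ker x'$, and
$U=\setm{c\in C}{(u_1,x'(c))\in R}$. The set $U$ is a union of classes of
$\ker x'$. Since $R^+=R$, it is also a union of classes of $\ker x_1$, and so it is
a union of $\eta$-classes. Note that $\bC/\eta\in\HS(\bA)$.

By the induction hypothesis, $x'(c)=v$ for some $c\in C$. Consider
\[
X=\setm{y\in D(\bC)}{\ker x'\le\ker y\text{ and }\varphi(y)=y(c)}
\]
as a subset of $D(\bC/\ker x')$. It is separating, as it contains $x_2,\dots,x_m$.
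It is $n$-saturated, as both $\varphi$ and evaluation at $c$ preserve the
operations of $\AT_n$. So there is $Z\subseteq X$ with $|Z|<n$ and
$\ker Z\le\eta$. As $\varphi$ is $n$-local, it agrees on $Z\cup\set{x_1}$ with
evaluation at some $c'$. Then $x_1(c')=u_1$, so $c'\in U$. Moreover
$(c,c')\in\ker Z\le\eta$. Therefore $c\in U$, that is, $u\in R$, a contradiction.

(2) Let $X$ be a closed substructure of $\AT_n^S$, with $S\ne\emptyset$. If $X$ is
empty, then there are no nullary algebraic operations, and there is nothing to
prove. Otherwise, let $\bC\le\bA^X$ be generated by the projections
$x\mapsto x(s)$, for $s\in S$. The maps $c\mapsto c(x)$, for $x\in X$, form a
closed, separating, $n$-saturated subset of $D(\bC)$. Applying $n$-boundedness to
$\eta=\ker h$ shows that this subset contains every $h\in D(\bC)$.

Let $I$ be any set, let $\bB\le\bA^I$ and $g\in\Hom(\bB,\bA)$, and let
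$(x_i)_{i\in I}$ be a family in $X$ with $(x_i(s))_{i\in I}\in B$ for all $s\in S$.
Then $c\mapsto g((c(x_i))_{i\in I})$ belongs to $D(\bC)$, so it has the form
$c\mapsto c(x)$ for some $x\in X$. Evaluating at the generators of $\bC$ gives
$g((x_i)_{i\in I})=x\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) always hold. A dualizable
algebra in a congruence-modular variety has a cube term by
\cite[Corollary~4.2]{Moo}, so (1)$\Rightarrow$(4) follows from
Theorem~\ref{T:necessary}. Theorems~\ref{T:bounded} and~\ref{T:duality}(2) give
(4)$\Rightarrow$(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:arity}(1)]
The algebra has a Mal'cev term, so Corollary~\ref{C:abelian} and
Theorem~\ref{T:duality}(2) apply.
\end{proof}

\begin{corollary}
\leavevmode
\begin{enumerate}
\item A finite group is strongly dualizable if and only if its Sylow subgroups are
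Abelian.
\item Every finite ring in a residually small variety is strongly dualizable.
\item For finite algebras of finite signature that generate residually small
congruence-modular varieties, dualizability and full dualizability are decidable.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{KS}, groups with Abelian Sylow subgroups and the rings in (2) are
dualizable and generate residually small varieties, so Theorem~\ref{T:main}
applies. The remaining finite groups are not dualizable \cite{QS1}. For (3), the
existence of a cube term is decidable \cite{KZ}, and \eqref{E:L} asks whether
finitely many computable finite algebras are separated by their homomorphisms
into $\bA$.
\end{proof}

\section{Examples}\label{S:examples}

Two of our examples use the following obstruction.

\begin{lemma}\label{L:notfull}
Let $\AT$ yield a duality on $\bA$, and let $\bC\in\cQ$. Let $X\ne D(\bC)$ be a
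closed substructure of $D(\bC)$ that is separating and $3$-saturated. If every
continuous $3$-local map $X\to A$ is an evaluation, then the duality is not full.
\end{lemma}

\begin{proof}
Let $\varphi\in E(X)$, and let $Z\subseteq X$ with $|Z|\le3$. The set
$\setm{y\in D(\bC)}{\ker Z\le\ker y}$ is a substructure of $X$ that can be
identified with $D(\bC/\ker Z)$. By duality, $\varphi$ is an evaluation on this set.
So $\varphi$ is $3$-local, and hence it is an evaluation on $X$. As $X$ is
separating, the natural map $\bC\to E(X)$ is an isomorphism. It identifies
$X\to D(E(X))$ with the inclusion of $X$ in $D(\bC)$, which is not surjective.
\end{proof}

\subsection{The split centralizer condition is not necessary}\label{S:split}

Let $\delta$ be a meet-irreducible congruence of a subalgebra $\bB\le\bA$, with
upper cover $\theta$ such that $\theta/\delta$ is Abelian. Let $\nu$ be the largest
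congruence with $[\nu,\theta]\le\delta$. The split centralizer condition of
\cite{KS} requires, in each such case, congruences $\alpha,\beta,\kappa$ of $\bB$ with
\[
\bB/\kappa\in\cQ\,,\quad\beta\le\delta\,,\quad\alpha\wedge\beta=\kappa\,,\quad
\alpha\vee\beta=\nu\,,\quad[\alpha,\alpha]\le\kappa\,.
\]

\begin{theorem}
Let $\bA$ be the group $S_3\times\ZZ_2$ with a constant for each element of
$S_3\times\set0$. Then $\Var\bA$ is residually small and $\bA$ is strongly
dualizable, but $\bA$ fails the split centralizer condition.
\end{theorem}

\begin{proof}
The subalgebras of $\bA$ are $\bB_0=S_3\times\set0$ and $\bA$. Their congruences
and commutators are those of the underlying groups. Let $\delta$ denote the
congruence given by $A_3\times\set0$. Every non-Abelian congruence $\nu$ of a
subalgebra $\bB$ satisfies $[\nu,\nu]=[\delta,\nu]=\delta$. As $\delta$ is an atom,
\eqref{E:C1} holds, and $\Var\bA$ is residually small.

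We check \eqref{E:L}. If $\nu$ is Abelian, then $\bL(\bB,\nu)$ embeds in $\bA^2$.
Otherwise, $\bB/[\nu,\nu]$ is an elementary Abelian $2$-group. Write $x^{(1)}$ for
the $S_3$-component of $x$. For each group homomorphism $\chi\colon B\to\ZZ_2$, the map
\[
(x,y/\delta)\mapsto(x^{(1)},\chi(x)+\chi(y))
\]
is a group homomorphism $\bL(\bB,\nu)\to\bA$ that preserves the constants. These
maps and the first projection separate points. By Theorem~\ref{T:main}, $\bA$ is
strongly dualizable.

In $\bB_0$, the congruence $\delta$ has $\theta=\nu=1$. Assume that
$\alpha,\beta,\kappa$ are as above. The six constants are distinct in each
nontrivial member of $\cQ$, so $\kappa=0$. Then $\alpha$ is Abelian, and
$\alpha\vee\beta\le\delta<\nu$, a contradiction.
\end{proof}

\subsection{A dualizable nilpotent algebra with no full duality}

Dualizable non-Abelian nilpotent algebras were first found by Bentz and Mayr
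\cite{BM}; the case of finite signature is the subject of Meredith's thesis
\cite{Mer}. Our obstruction to fullness comes from the pairs of adjacent points in
an ordered Cantor space, a device that goes back to Stralka \cite{Str}.

\begin{proof}[Proof of Theorem~\ref{T:nilpotent}]
Let $\bA$ be the group $\ZZ_2\times\ZZ_2\times\ZZ_3$ with the additional operation
\[
f(a,b,c)=\bigl(0,0,(-1)^a-(-1)^b\bigr)\,.
\]
For any term operation, the first two components of the value are linear in the
first two components of the arguments. The third is a linear function of the
third components, plus a function of the first two. Hence the congruence given by
$\set0\times\set0\times\ZZ_3$ is central with Abelian quotient, and $\bA$ is nilpotent.

Each $\bC\in\cQ$ is, as a group, the direct sum of a $\ZZ_2$-space $T$ and a
$\ZZ_3$-space $M$, and $f(t+m)=f(t)\in M$ for $t\in T$ and $m\in M$. Let $T^*$ and
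$M^*$ be the dual spaces. For $u\in T^*$ define $\chi_u\colon T\to\ZZ_3$ by
$\chi_u(t)=(-1)^{u(t)}$. Being distinct characters, the $\chi_u$ are linearly
independent over $\ZZ_3$. The members of $D(\bC)$ are the triples
$(u,v,\ell)\in T^*\times T^*\times M^*$ such that
\begin{equation}\label{E:triple}
\ell\circ f=\chi_u-\chi_v\quad\text{on $T$.}
\end{equation}

\begin{claim}
Every finite $\bC\in\cQ$ is $6$-bounded.
\end{claim}

\begin{cproof}
Let $X\subseteq D(\bC)$ be nonempty, separating, and $6$-saturated. If $X$ contains
$(u,v,\ell)$, then it contains $(u,u,0)$ and $(v,u,-\ell)$. If it also contains
$(v,w,\ell')$, then it contains $(u,w,\ell+\ell')$. The $u$ with $(u,u,0)\in X$ form
a subspace that separates the points of $T$, so they make up all of $T^*$.
Therefore the pairs $(u,v)$ occurring in $X$ form an equivalence relation on
$T^*$. Let $u\mapsto b(u)$ select one representative from each class, and choose
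$(u,b(u),\ell_u)\in X$ for each $u$, with $\ell_u=0$ if $u=b(u)$.

The set $K=\setm{k}{(0,0,k)\in X}$ is a subspace of $M^*$. If $(u,v,\ell)\in X$,
then $(b(u),b(u),\ell-\ell_u+\ell_v)\in X$, so $\ell-\ell_u+\ell_v\in K$. As $X$ is
separating, it follows that $K$ and the $\ell_u$ span $M^*$.

Let $\bC/\eta\in\HS(\bA)$. Then $\eta$ is given by a subgroup $T_0\oplus\ker\ell$,
where $|T/T_0|\le4$ and $\ell\in M^*$. Write $\ell=k+\sum_{u\ne b(u)}a_u\ell_u$ with
$k\in K$. By \eqref{E:triple},
\[
\ell\circ f=\sum_{u\ne b(u)}a_u(\chi_u-\chi_{b(u)})\,.
\]
As $\eta$ is compatible with $f$, this function is constant on the cosets of $T_0$.
So it is a linear combination of the $\chi_u$ with $u\in T_0^\perp$, and by
independence $a_u=0$ for $u\notin T_0^\perp$. The set $Z$ consisting of $(0,0,k)$
and the triples $(u,b(u),\ell_u)$ with $u\in T_0^\perp$ has at most five elements,
and $\ker Z\le\eta$.
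\end{cproof}

By Theorem~\ref{T:duality}(1), $\AT_6$ yields a duality on $\bA$. It remains to show
that no duality on $\bA$ is full.

Let $T$ be the group of finite subsets of $\QQ$ under symmetric difference, and let
$M$ be the group of finitely supported maps $\QQ\to\ZZ_3$. For $q\in\QQ$, let
$u_q(t)$ and $v_q(t)$ be the parities of $|t\cap(-\infty,q]|$ and
$|t\cap(-\infty,q)|$, and let $\ell_q(m)=m(q)$. Since $\QQ$ is densely ordered, the
functionals $u_q$ and $v_q$, for $q\in\QQ$, are pairwise distinct. Define $\bC$ on
$T\oplus M$ by letting $f(t+m)$ be the map
\[
q\mapsto\chi_{u_q}(t)-\chi_{v_q}(t)\,,
\]
which is supported on $t$. The triples $x_q=(u_q,v_q,\ell_q)$ are homomorphisms
$\bC\to\bA$ that separate points, so $\bC\in\cQ$.

Let $X$ be the set of those $(u,v,\ell)\in D(\bC)$ in which $\ell$ is a finite linear
combination of the $\ell_q$. This set is separating, and it is $n$-saturated for
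all $n$. So it is a substructure of $D(\bC)$ with respect to every alter ego. If
$\ell=\sum a_q\ell_q$, then $\chi_u-\chi_v=\sum a_q(\chi_{u_q}-\chi_{v_q})$, and by
independence at most one $a_q$ is nonzero. Writing $x'_q=(v_q,u_q,-\ell_q)$, we obtain
\[
X=X_0\cup\setm{x_q,x_q'}{q\in\QQ}\,,\quad\text{where }X_0=\setm{(u,u,0)}{u\in T^*}\,.
\]
For each $m\in M$, almost all $\ell_q(m)$ vanish. Hence every accumulation point of
$X$ in $D(\bC)$ has third entry $0$ and lies in $X_0$. In particular, $X$ is closed.

Let $w(t)$ be the parity of $|t|$, and let $\Sigma(m)=\sum_qm(q)$. Then
\[
\Sigma(f(t))=\sum_{i=1}^{|t|}\bigl((-1)^i-(-1)^{i-1}\bigr)=\chi_w(t)-\chi_0(t)\,,
\]
so $(w,0,\Sigma)\in D(\bC)\setminus X$.

Finally, let $\varphi\colon X\to A$ be continuous and $3$-local. Then
$\varphi(u,u,0)=(\psi(u),\psi(u),0)$, where $\psi\colon T^*\to\ZZ_2$ is continuous
and additive. So there is $t\in T$ with $\psi(u)=u(t)$ for all $u$. Using
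$3$-locality again, there are $m(q)\in\ZZ_3$ such that
\[
\varphi(x_q)=(u_q(t),v_q(t),m(q))\,,\qquad\varphi(x'_q)=(v_q(t),u_q(t),-m(q))\,.
\]
The set on which the third component of $\varphi$ is nonzero is compact and
disjoint from $X_0$. It has no accumulation point, so it is finite. Thus $m\in M$,
and $\varphi$ is evaluation at $t+m$. The result follows from
Lemma~\ref{L:notfull}.
\end{proof}

\subsection{Modules that require large arities}

For a vector $v$ and a functional $\xi$, we write $v\otimes\xi$ for the linear map
$y\mapsto\xi(y)v$.

\begin{proof}[Proof of Theorem~\ref{T:arity}(2)]
Write $r=m+5$ and $m=2w$, with $w\ge2$. Let $F$ be the field with $p$ elements,
$W=F^w$, and $V=W\oplus W$. Set $R_3=1\in\End W$. Choose $R_4\in\End W$ with
irreducible characteristic polynomial, and $R_5\in\End W$ of rank one. Consider the
subspaces
\[
U_1=W\oplus0\,,\quad U_2=0\oplus W\,,\quad U_j=\setm{(y,R_jy)}{y\in W}\quad(j=3,4,5)\,.
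\]
An endomorphism of $V$ that preserves all five has the form
$\operatorname{diag}(Q,Q)$, where $Q$ commutes with $R_4$ and $R_5$. Then $Q$ lies in
the field $F[R_4]$ and has an eigenvector, so $Q$ is scalar.

Let $\bA$ be the vector space $V\oplus F^5$, equipped with the projections on the
five summands $F$ and with the maps
\[
\rho_{j,u}(v,a_1,\dots,a_5)=(a_ju,0,\dots,0)\qquad(1\le j\le5,\ u\in U_j)\,.
\]
Up to term equivalence, this is a module over the ring generated by these maps.
Let $\mathfrak{sl}(V)$ be the space of endomorphisms of trace zero. Define $\bB$ on
$\mathfrak{sl}(V)\oplus U_1^\perp\oplus\dots\oplus U_5^\perp$ by taking the
projections on the last five summands, and
$\rho_{j,u}(g,\xi_1,\dots,\xi_5)=(u\otimes\xi_j,0,\dots,0)$. For $v\in V$, the map
\[
x_v(g,\xi_1,\dots,\xi_5)=(gv,\xi_1(v),\dots,\xi_5(v))
\]
is a homomorphism $\bB\to\bA$. These maps are distinct and separate points, so
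$\bB\in\cQ$.

\begin{claim}
Every homomorphism $\bB\to\bA$ is of the form $x_v$.
\end{claim}

\begin{cproof}
A homomorphism commutes with the projections. So it sends $(g,\xi_1,\dots,\xi_5)$ to
$(\Phi(g),\xi_1(v_1),\dots,\xi_5(v_5))$, for a linear map
$\Phi\colon\mathfrak{sl}(V)\to V$ and vectors $v_j$ that matter only modulo $U_j$.
Compatibility with $\rho_{j,u}$ means that $\Phi(u\otimes\xi)=\xi(v_j)u$ for
$u\in U_j$ and $\xi\in U_j^\perp$. After subtracting a suitable $x_v$, we may assume
that $v_1=v_2=0$. We may also assume that $v_j=(0,z_j)$ for $j\ge3$.

For $\mu=(\mu_1,\mu_2)\in V^*$, choose $g_\mu\in\End V$ with
$\mu(\Phi(g))=\tr(gg_\mu)$ for all $g\in\mathfrak{sl}(V)$. Then
$g_\mu u-\mu(u)v_j\in U_j$ for all $u\in U_j$. For $j=1,2$ this says that
$g_\mu=\operatorname{diag}(Q_1,Q_2)$. For $j\ge3$ it says that
\[
Q_2R_j-R_jQ_1=z_j\otimes(\mu_1+\mu_2R_j)\,.
\]
In particular $Q_2-Q_1=z_3\otimes(\mu_1+\mu_2)$. Taking traces, we get
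$(\mu_1+\mu_2)(R_jz_3)=\mu_1(z_j)+\mu_2(R_jz_j)$. As $\mu$ is arbitrary,
$z_j=R_jz_3=R_jz_j$. Since $R_4$ has no eigenvalue in $F$, it follows that $z_4=0$,
then $z_3=0$, and then $z_5=0$. Thus each $g_\mu$ preserves all the $U_j$ and is
scalar. Hence $\Phi=0$.
\end{cproof}

Identify $V$ with $F^m$, with standard basis $e_1,\dots,e_m$, and set $\bC=\bB^m$. By
the claim, $D(\bC)$ can be identified with $\End V$, a matrix $H$ corresponding to
\[
x_H(b_1,\dots,b_m)=\sum_ix_{He_i}(b_i)\,.
\]
Let $X\subsetneq D(\bC)$ be the set of matrices of trace zero, and let
$C_0=\mathfrak{sl}(V)^m\subseteq C$. For $c=(g_1,\dots,g_m)\in(\End V)^m$, set
$\Gamma_c(H)=\sum_ig_iHe_i$. The linear map $\Gamma_c$ determines $c$, and
$x_H(c)=(\Gamma_c(H),0,\dots,0)$ when $c\in C_0$. For $G\in\End V$ and $v\in V$, let
$c(G,v)$ have entries $v\otimes(e_i^*G)$. Then
\begin{equation}\label{E:trace}
\Gamma_{c(G,v)}(H)=\tr(GH)\,v\,,\qquad\tr\bigl(v\otimes(e_i^*G)\bigr)=e_i^*(Gv)\,.
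\end{equation}

We show that $X$ is $(m^2-2)$-saturated. Let $Z\subseteq X$ with $|Z|\le m^2-2$, and
let $H\notin X$. There is $G\ne0$ with $\tr(GH')=0$ for all $H'\in Z\cup\set H$. Pick
$v$ with $Gv\ne0$. By \eqref{E:trace}, $c(G,v)-c(1,Gv)$ lies in $C_0$, and it is
annihilated by $Z$ but not by $x_H$.

Next, $X$ is separating. If $c\in C_0$ is annihilated by $X$, then $\Gamma_c$ has the
form $H\mapsto\tr(H)v$. So $c=c(1,v)$, and \eqref{E:trace} gives $v=0$. This
suffices, because the operations $\rho_{j,u}$ show that every nonzero submodule of
$\bC$ contains a nonzero element of $C_0$.

Finally, a $3$-local map $X\to V\oplus F^5$ is linear, and its $j$-th scalar component
vanishes on the matrices in $X$ with all columns in $U_j$. Some matrix with all
columns in $U_j$ has nonzero trace, so these form a subspace of codimension $mw$ in
$X$. Hence there are at most $p^{m(m^2-1)+5mw}=|C|$ maps that are $3$-local. As $X$
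is separating, all of them are evaluations.

If all partial and total operations of a dualizing alter ego have arity at most
$m^2-2$, then $X$ is a substructure of $D(\bC)$. By Lemma~\ref{L:notfull}, the
duality is not full.
\end{proof}

\section{Problems}\label{S:problems}

Our results leave the following questions open.

\begin{problem}
Which finite algebras in residually large congruence-modular varieties are
dualizable, and which are fully dualizable?
\end{problem}

A cube term and \eqref{E:L} remain necessary there. By Theorem~\ref{T:nilpotent},
the two questions have different answers.

\begin{problem}
Let $\bA$ be a dualizable algebra in a congruence-modular variety. Is there an $n$
such that all finite members of $\cQ$ are $n$-bounded?
\end{problem}

By Theorem~\ref{T:duality}, a positive answer would give every such algebra a
dualizing alter ego of finite type.

\begin{problem}
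What is the least arity that suffices for a full duality on all Abelian algebras
whose underlying group is generated by $r$ elements?
\end{problem}

For $r\ge9$, Theorem~\ref{T:arity} places it between $(r-6)^2-1$ and $r^2+2$.

\begin{thebibliography}{99}

\bibitem{BGS} W.~Bentz, P.~Gillibert, and L.~Sequeira, \emph{Finite Abelian algebras
are fully dualizable}, arXiv:1503.03981.

\bibitem{BM} W.~Bentz and P.~Mayr, \emph{Supernilpotence prevents dualizability},
J. Aust. Math. Soc. \textbf{96} (2014), 1--24; arXiv:1210.3185.

\bibitem{CD} D.~M.~Clark and B.~A.~Davey, \emph{Natural Dualities for the Working
Algebraist}, Cambridge University Press, 1998.

\bibitem{DHM} B.~A.~Davey, L.~Heindorf, and R.~McKenzie, \emph{Near unanimity: an
obstacle to general duality theory}, Algebra Universalis \textbf{33} (1995), 428--439.

\bibitem{FM} R.~Freese and R.~McKenzie, \emph{Commutator Theory for Congruence Modular
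Varieties}, London Math. Soc. Lecture Note Series 125, Cambridge University Press, 1987.

\bibitem{Gil} P.~Gillibert, \emph{Finite Abelian algebras are dualizable},
arXiv:1503.02651.

\bibitem{HW} J.~Hyndman and R.~Willard, \emph{An algebra that is dualizable but not
fully dualizable}, J. Pure Appl. Algebra \textbf{151} (2000), 31--42.

\bibitem{KZ} A.~Kazda and D.~Zhuk, \emph{Existence of cube terms in finite algebras},
arXiv:1901.04975.

\bibitem{KMS} K.~A.~Kearnes, C.~Meredith, and \'A.~Szendrei, \emph{Neutrabelian
algebras}, arXiv:2007.07198.

\bibitem{KS12} K.~A.~Kearnes and \'A.~Szendrei, \emph{Clones of algebras with
parallelogram terms}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250005.

\bibitem{KS} K.~A.~Kearnes and \'A.~Szendrei, \emph{Dualizable algebras with
parallelogram terms}, arXiv:1502.02192.

\bibitem{Mer} C.~Meredith, \emph{Nilpotence and dualizability of algebras of finite
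type}, Ph.D. thesis, University of Colorado Boulder, 2024.

\bibitem{Moo} M.~Moore, \emph{Naturally dualizable algebras omitting types $1$ and $5$
have a cube term}, arXiv:1403.7677.

\bibitem{Nic} M.~H.~Nickodemus, \emph{Natural dualities for finite groups with Abelian
Sylow subgroups}, Ph.D. thesis, University of Colorado Boulder, 2007.

\bibitem{QS1} R.~Quackenbush and Cs.~Szab\'o, \emph{Nilpotent groups are not
dualizable}, J. Aust. Math. Soc. \textbf{72} (2002), 173--179.

\bibitem{QS2} R.~Quackenbush and Cs.~Szab\'o, \emph{Strong duality for metacyclic
groups}, J. Aust. Math. Soc. \textbf{73} (2002), 377--392.

\bibitem{Str} A.~Stralka, \emph{A partially ordered space which is not a Priestley
space}, Semigroup Forum \textbf{20} (1980), 293--297.

\end{thebibliography}

\end{document}
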